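# The arithmetic volume is a limit: a proof by digit expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved Moriwaki's conjecture that the upper limit defining the arithmetic volume of a Hermitian line bundle is a limit. We give a direct counting proof. From $N$ small sections of degree $m$ we write down $N^{k^d}$ distinct sections of degree about $km$ and controlled norm, and we conclude as in Fekete's lemma. This uses no Fujita approximation, Okounkov bodies, Harder–Narasimhan filtrations or geometry of numbers. A linear version of the construction proves Chen's convergence theorem for quasi-filtered section rings over any field.

## 1. Introduction

### The theorems

Let $K$ be a number field and $\mathcal X$ an integral projective flat $\mathcal O_K$-scheme of dimension $d$. Let $\overline{\mathcal L}$ be a line bundle on $\mathcal X$ with continuous, conjugation-invariant Hermitian metrics. Put $X=\mathcal X_K$, $L=\mathcal L_K$, $\delta=d-1$, and
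$$E_n=H^0(\mathcal X,\mathcal L^{n}),\qquad B_n=H^0(X,L^n)=E_n\otimes\mathbb Q,\qquad r_n=\operatorname{rk}_{\mathbb Z}E_n=O(n^\delta).$$
The norm $\|s\|=\max_{\sigma:K\to\mathbb C}\|s\|_{\sigma,\sup}$ is submultiplicative. Set
$$h_n(R)=\log\#\{s\in E_n:\|s\|\le R\},\qquad h_n=h_n(1).$$
Moriwaki's arithmetic volume [M] is $\widehat{\mathrm{vol}}(\overline{\mathcal L})=\limsup d!\,h_n/n^d$. The bundle $L$ is *big* if $\mathrm{vol}(L)=\limsup \delta!\dim_K B_n/n^\delta$ is positive.

For a Hermitian vector bundle $\overline E$ on $\operatorname{Spec}\mathcal O_K$, the *positive degree* $\widehat{\deg}_+\overline E$ is the largest Arakelov degree of a submodule, the zero module included. It is the maximum of the Harder–Narasimhan polygon. Put $\widehat\mu_+(\overline E)=\widehat{\deg}_+\overline E/\operatorname{rk}_{\mathcal O_K}E$.

**Theorem 1** (Chen [C1, Theorem 5.2]).

(a) *The sequence $h_n/n^d$ converges to a finite limit.*

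(b) *Let $\overline E_n$ be $E_n$ equipped with Hermitian norms such that $\log\|s\|_\sigma-\log\|s\|_{\sigma,\sup}=o(n)$, uniformly in $s\neq0$. Then*
$$\widehat{\mathrm{vol}}(\overline{\mathcal L})=\lim_{n\to\infty}\frac{\widehat{\deg}_+\overline E_n}{n^d/d!}=d\,\mathrm{vol}(L)\lim_{n\to\infty}\frac{\widehat\mu_+(\overline E_n)}{n}.$$
*If $L$ is not big, then $\widehat\mu_+(\overline E_n)/n$ is bounded where defined, and the last expression means $0$, as in [C1].*

Chen deduces this from a theorem on filtrations. We do not need that theorem for Theorem 1, but we prove it too.

For this statement, let $X$ be an integral projective scheme of dimension $\delta$ over any field, $L$ a big line bundle, and $B_n=H^0(X,L^n)$. Give each $B_n$ a decreasing, left-continuous filtration $(\mathcal F^\tau B_n)_{\tau\in\mathbb R}$, equal to $B_n$ for $\tau\ll0$ and to $0$ for $\tau\gg0$. Put $\lambda(s)=\sup\{\tau:s\in\mathcal F^\tau B_n\}$. When $B_n\ne0$, define a probability measure $\nu_n$ on $\mathbb R$ by
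$$\nu_n([\tau,\infty))=\dim\mathcal F^{n\tau}B_n/\dim B_n.$$

**Theorem 2** (Chen [C1, Theorem 4.2]). *Assume that $\lambda(s)/n$ is bounded above for $0\ne s\in B_n$, $n\ge1$. Assume also that there are an integer $n_0$ and a nonnegative function $f(n)=o(n)$ such that*
$$\lambda(s_1\cdots s_l)\ge\sum_{i=1}^l\big(\lambda(s_i)-f(n_i)\big)\qquad(l\ge2,\ s_i\in B_{n_i},\ n_i\ge n_0).$$
*Then $\nu_n$ converges weakly to a probability measure.*

### Previous proofs

- Chen [C1] combines Fujita's approximation theorem, his convergence theorem for finitely generated quasi-filtered algebras [C2], Harder–Narasimhan filtrations, and the Riemann–Roch inequality of Gillet–Soulé [GS].
- Yuan [Y] proves Theorem 1(a) with Okounkov bodies of flags in fibres over large primes. He uses Zhang's arithmetic Nakai–Moishezon theorem and the decomposition of an arithmetically big bundle into an ample and an effective part.
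- Boucksom and Chen [BC] give the simplest proof I know of. They pass from $h_n$ to successive minima by a theorem of [GS] that rests on Minkowski's second theorem. They show that the subseries cut out by the minima contain ample series, apply the Okounkov body volume theorem [LM, KK] to each of these, and integrate. That volume theorem rests on Khovanskii's structure theorem for semigroups.

A recent analytic approach of Hajli [H] recovers the limit conditionally on a conjecture.

### What is new

The theorems are Chen's; the contribution here is the proof. Each of the three proofs above imports a substantial theorem asserting that some other limit exists. We replace this by an explicit inequality between two finite degrees, Proposition 7, which comes from uniqueness of digit expansions.

The whole proof of Theorem 1(a) is in §§2–3. Its background is power series expansion at a regular point, basic properties of ample bundles, and Weil heights. Heights serve only for the crude bound $h_n=O(nr_n)$. Sections 4 and 5 prove Theorems 1(b) and 2. Section 6 deduces the convergence of truncated Harder–Narasimhan polygons.

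Several ingredients are borrowed. The lexicographic order of vanishing is used as in [O, LM, KK]. Lemma 4 is from [Y], and Lemma 5 is a standard argument, also used in [BC]. Splitting exponents as $k\gamma+\alpha$ is familiar from Frobenius arguments, and the final passage to the limit is Fekete's.

## 2. Power series and a cube of monomials

In this section the base field is arbitrary and $L$ is big.

Choose a regular closed point of $X$, regular parameters $z_1,\dots,z_\delta$ there, and a local generator of $L$. The completed local ring is $\kappa[[z_1,\dots,z_\delta]]$, where $\kappa$ is the residue field. So each $s\in B_n$ has an expansion
$$s=\sum_{\gamma\in\mathbb N^\delta}s[\gamma]z^\gamma.$$
Expansion is injective on $B_n$ and respects sums and products.

The *order* $v(s)$ is the lexicographically least $\gamma$ with $s[\gamma]\ne0$, and $v(0)=\infty$. Orders add under multiplication, and nonzero scalars have order $0$. A nonempty sum of nonzero sections of distinct orders is nonzero. In particular such sections are linearly independent.

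Put $I_k=\{0,\dots,k-1\}^\delta$.

**Lemma 3.** *For every sufficiently large $q$ there is a finite set $G$ of nonzero sections, of degrees at least $q$, with the following property. For all $k\ge1$ and $p\ge kq$ there is $0\neq t\in B_p$ such that each $z^\alpha t$, $\alpha\in I_k$, lies in $B_p$ and is a product of at most $p$ elements of $G$.*

*Proof.* We recall Kodaira's lemma: for any line bundle $M$, the bundle $L^j\otimes M^{-1}$ has a nonzero section for all large $j$. Indeed, let $A$ be an ample effective Cartier divisor. Since $h^0(A,L^n|_A)=o(n^\delta)$, some $L^a(-A)$ with $a\geq1$ has a nonzero section. For $j=ab+i$ with $0\le i<a$ and $b$ large, multiply its $b$-th power by a nonzero section of $(L^i\otimes M^{-1})(bA)$.

Write each rational function $z_i$ as a ratio $P_i/Q_i$ of sections of some line bundle. By Kodaira's lemma, if $q$ is large, then for every $j\ge q$ there is a nonzero $t_j\in B_j$ divisible by $Q_1\cdots Q_\delta$. Thus $z^\epsilon t_j\in B_j$ for all $\epsilon\in\{0,1\}^\delta$. Take
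$$G=\{z^\epsilon t_j:\ \epsilon\in\{0,1\}^\delta,\ q\le j<2q\}.$$
Write $p$ as a sum of $\lfloor p/q\rfloor\ge k$ integers in $[q,2q)$, and let $t$ be the product of the corresponding $t_j$. This works because each $\alpha\in I_k$ is a sum of $k$ vectors in $\{0,1\}^\delta$. ∎

Fix $q$ and $G$. To compare a degree $m\ge1$ with a degree $n\ge m+q$, we always put
$$k=\Big\lfloor\frac n{m+q}\Big\rfloor,\qquad p=n-km\ge kq,$$
and take $t\in B_p$ from Lemma 3. For fixed $m$ and $n\to\infty$,
$$\frac kn\to\frac1{m+q},\qquad \frac pn\to\frac q{m+q}.\tag{1}$$
Division with remainder shows that
$$(\gamma,\alpha)\longmapsto k\gamma+\alpha+v(t)\quad\text{is injective on }\mathbb N^\delta\times I_k.\tag{2}$$

## 3. Proof of Theorem 1(a)

We return to the arithmetic setting and begin with two standard bounds.

**Lemma 4.** *If $R\ge R'>0$, then $h_n(R)\le h_n(R')+r_n\log(3R/R')$.*

*Proof.* Let $N=\lceil 2R/R'\rceil\le3R/R'$. The sections of norm at most $R$ fall into at most $N^{r_n}$ classes modulo $NE_n$. If $s_0$ is one of them, then $s\mapsto(s-s_0)/N$ maps those in its class injectively to sections of norm at most $R'$. ∎

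**Lemma 5.** *There is $c_0\ge0$ such that $\|s\|\ge e^{-c_0n}$ for all $n\geq1$ and $0\ne s\in E_n$.*

*Proof.* For a point $y\in X(K')$, with $K'/K$ finite, let $H(y)=\widehat{\deg}(y^*\overline{\mathcal L})/[K':\mathbb Q]$. This is a Weil height for $L$. If $s(y)\ne0$, computing the degree with the integral section $y^*s$ gives $nH(y)\ge-\log\|s\|$.

Choose a finite surjective morphism $\phi:X\to\mathbb P^\delta_K$. Any Weil height is at most a constant multiple of an ample height plus a constant [BG, Chapter 2]. So $H$ is at most some $c_0\geq0$ above the height-zero points $(1:\zeta_1:\dots:\zeta_\delta)$, where the $\zeta_i$ are roots of unity. These points are Zariski dense, so one of them lies outside $\phi(\{s=0\})$. Take $y$ above it. ∎

Lemma 4 with $R=1$ and $R'=e^{-c_0n}/2$ now gives
$$h_n\le r_n(c_0n+\log 6).\tag{3}$$
Hence $h_n/n^d$ is bounded, and it tends to $0$ if $L$ is not big.

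Assume from now on that $L$ is big, and use §2. The residue field $\kappa$ is a number field, which we embed in $\mathbb C$. After multiplying the $t_j$ by a positive integer, we may assume that the elements of $G$ are sections over $\mathcal X$. Let $C\ge1$ bound their norms.

Property (2) will supply a factor $k^{d-1}$. The last factor $k$ comes from the following lemma.

**Lemma 6 (digits).** *Let $A\subset\mathbb C$ be finite, with $0\in A$ and $A\ne\{0\}$. Let $a\in A$ have maximal modulus, and let $b\in(A-A)\setminus\{0\}$ have minimal modulus. Then the map*
$$A^k\to\mathbb C,\qquad(x_0,\dots,x_{k-1})\mapsto\sum_{i=0}^{k-1}x_i(3a)^ib^{k-1-i}$$
*is injective.*

*Proof.* Put $\beta=3|a|/|b|$. Since $|b|\le|a|$, we have $2|a|\le(\beta-1)|b|$. Take two distinct strings, and let $j$ be the last index at which they differ. Divide the difference of their images by $b^{k-1}$. The term of index $j$ has modulus at least $|b|\beta^j$. The earlier terms contribute at most
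$$2|a|\sum_{i<j}\beta^i\le|b|(\beta^j-1).$$
So the difference is nonzero. ∎

**Proposition 7.** *If $h_m>0$ and $n\ge m+q$, then*
$$h_n\big(r_m\,k^d\,6^k\,C^p\big)\ \ge\ k^d\,h_m.$$

*Proof.* Let $\Gamma=\{v(s):s\in E_m,\ 0<\|s\|\le2\}$. Then $\#\Gamma\le r_m$. For $\gamma\in\Gamma$ put
$$A_\gamma=\{s[\gamma]:\ s\in E_m,\ \|s\|\le2,\ v(s)\ge\gamma\}.$$
This finite subset of $\mathbb C$ contains $0$ and a nonzero element.

*Step 1: counting in degree $m$.* Let $s,s'\in E_m$ have norm at most $1$, so that $v(s-s')\in\Gamma\cup\{\infty\}$. If their coefficients agree at all elements of $\Gamma$, then $s=s'$. If they agree at all elements of $\Gamma$ smaller than $\gamma$, then $v(s-s')\ge\gamma$, and so $s[\gamma]-s'[\gamma]\in A_\gamma$.

Thus, when we read the coefficients of $s$ along $\Gamma$ in increasing order, there are at most $\#A_\gamma$ possibilities at $\gamma$. Hence
$$e^{h_m}\le\prod_{\gamma\in\Gamma}\#A_\gamma.\tag{4}$$

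*Step 2: strings of $k$ digits.* Fix $\gamma\in\Gamma$. For each $x\in A_\gamma$ choose $s_x\in E_m$ with $\|s_x\|\le2$, $v(s_x)\ge\gamma$ and $s_x[\gamma]=x$. Take $a$ and $b=x'-x''$ as in Lemma 6 for $A_\gamma$. Put $u=3s_a$ and $w=s_{x'}-s_{x''}$. For $\mathbf x\in A_\gamma^k$ define
$$S_\gamma(\mathbf x)=\sum_{i=0}^{k-1}s_{x_i}\,u^i\,w^{k-1-i}\in E_{km}.$$
Every factor has norm at most $6$ and order at least $\gamma$. So $S_\gamma(\mathbf x)$ has norm at most $k6^k$ and order at least $k\gamma$. Its coefficient at $k\gamma$ is $\sum_i x_i(3a)^ib^{k-1-i}$. By Lemma 6,
$$v\big(S_\gamma(\mathbf x)-S_\gamma(\mathbf y)\big)=k\gamma\qquad\text{for }\mathbf x\ne\mathbf y.\tag{5}$$

*Step 3: one string for each monomial.* Choose a string $\mathbf x_{\gamma,\alpha}\in A_\gamma^k$ for every $(\gamma,\alpha)\in\Gamma\times I_k$, and form
$$\sum_{\gamma\in\Gamma}\ \sum_{\alpha\in I_k}S_\gamma(\mathbf x_{\gamma,\alpha})\,z^\alpha t\ \in E_n.$$
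This section has norm at most $r_mk^{\delta}\cdot k6^k\cdot C^p$.

Subtract the sections given by two different choices. The term $(\gamma,\alpha)$ vanishes if the two strings agree. Otherwise it has order $k\gamma+\alpha+v(t)$, by (5). These orders are distinct by (2), so the difference is nonzero.

We have therefore constructed $\prod_\gamma(\#A_\gamma)^{k\cdot k^\delta}$ distinct sections. By (4), this number is at least $e^{k^dh_m}$. ∎

*End of the proof of Theorem 1(a).* If $h_m>0$, Proposition 7 and Lemma 4 give
$$h_n\ge k^dh_m-r_n\log\big(3r_mk^d6^kC^p\big).$$
Choose $c$ with $r_n\le cn^{d-1}$ for all $n\ge1$. Fix $m$, divide by $n^d$, and let $n\to\infty$. By (1),
$$\liminf_{n\to\infty}\frac{h_n}{n^d}\ \ge\ \frac{h_m}{(m+q)^d}-\frac{c\log(6C^q)}{m+q}.\tag{6}$$
This also holds trivially if $h_m=0$. The constants $c,C,q$ do not depend on $m$. Taking the upper limit as $m\to\infty$ gives $\liminf h_n/n^d\ge\limsup h_m/m^d$. ∎

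**Remark.** For big $L$, inequality (6) also gives
$$h_m\le\widehat{\mathrm{vol}}(\overline{\mathcal L})\,m^d/d!+O(m^{d-1}).$$
For comparison, the bound of Yuan and Zhang [YZ, Theorem 1.3] has more explicit constants, but an error term of order $m^{d-1}\log m$.

## 4. Proof of Theorem 1(b)

For a Hermitian vector bundle $\overline E$ on $\operatorname{Spec}\mathcal O_K$, call $s\in E$ *small* if $\max_\sigma\|s\|_\sigma\le1$. Let $\widehat h^0(\overline E)$ be the logarithm of the number of small vectors. Chen obtains the following comparison from [GS]. Blichfeldt's averaging argument is enough.

**Lemma 8.** *With $r=\operatorname{rk}_{\mathbb Z}E$, we have $\widehat h^0(\overline E)=\widehat{\deg}_+\overline E+O_K(r\log(r+1))$.*

*Proof.* Let $M\subset E$ be a submodule of $\mathcal O_K$-rank $\rho$ and $\mathbb Z$-rank $N\le r$. Let $U\subset M\otimes_{\mathbb Z}\mathbb R$ be the unit ball of $\max_\sigma\|\cdot\|_\sigma$. Put $\chi(M)=\log(\operatorname{vol}U/\operatorname{covol}M)$.

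Suppose $K$ has $a$ real and $b$ complex places, and let $\omega_j$ be the volume of the Euclidean unit ball in $\mathbb R^j$. For the Euclidean measure given by the norms, $\operatorname{vol}U=\omega_\rho^a\omega_{2\rho}^b$. The usual covolume formula reads
$$\operatorname{covol}M=\big(2^{-b}|\Delta_K|^{1/2}\big)^\rho\, e^{-\widehat{\deg}\,\overline M},$$
where $\Delta_K$ is the discriminant. Hence
$$\chi(M)=\widehat{\deg}\,\overline M+O_K(r\log(r+1)).\tag{7}$$

The average number of points of $M$ in a translate of $RU$ is $R^Ne^{\chi(M)}$. So some translate of $\frac12U$ contains at least $2^{-N}e^{\chi(M)}$ points of $M$. Subtracting one of these points from each of them gives small vectors. Thus, for every $M$,
$$\widehat h^0(\overline E)\ge\chi(M)-N\log2.$$

Now let $M$ be the submodule generated by the small vectors. As a group, it is generated by their products with a fixed $\mathbb Z$-basis of $\mathcal O_K$. So it contains $N$ independent vectors of norm at most a constant $c_K$, and every point of $M\otimes\mathbb R$ is within $c_KN$ of $M$. Every translate of $(1+c_KN)U$ therefore contains a translate of $U$ by a vector of $M$, and hence at least $e^{\widehat h^0(\overline E)}$ points of $M$. Averaging gives, for this $M$,
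$$\widehat h^0(\overline E)\le\chi(M)+N\log(1+c_KN).$$
The two inequalities and (7) prove the lemma. ∎

By Lemma 4 and the hypothesis on the norms, $|\widehat h^0(\overline E_n)-h_n|\le r_n\cdot o(n)$. Since $\log(r_n+1)=O(\log n)$, Lemma 8 gives
$$|\widehat{\deg}_+\overline E_n-h_n|\le r_n\cdot o(n)=o(n^d).$$
With part (a), this proves the first equality of Theorem 1(b).

If $L$ is big, the second equality follows from $\dim_K B_n\sim\mathrm{vol}(L)n^\delta/\delta!$, which is reproved in (9) below. If $L$ is not big, the last display and (3) show that $\widehat\mu_+(\overline E_n)/n$ is bounded and that all three expressions are $0$. ∎

## 5. Proof of Theorem 2

The base field is again arbitrary. We use §2, with $q\ge n_0$. The linear analogue of Proposition 7 is the following.

**Lemma 9.** *Let $V\subset B_m$ be a subspace. Let $W\subset B_n$ be spanned by the products $s_1\cdots s_k\,z^\alpha t$ with $s_i\in V$ and $\alpha\in I_k$. Then $\dim W\ge k^\delta\dim V$.*

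*Proof.* Put $V_\gamma=\{s\in V:v(s)\ge\gamma\}/\{s\in V:v(s)>\gamma\}$, so that $\dim V=\sum_\gamma\dim V_\gamma$. Define $W_\gamma$ in the same way. If $V_\gamma\ne0$, choose $u\in V$ of order $\gamma$. For each $\alpha\in I_k$, multiplication by $u^{k-1}z^\alpha t$ embeds $V_\gamma$ in $W_{k\gamma+\alpha+v(t)}$. These indices are distinct by (2). Now add the dimensions. ∎

Taking $V=B_m$ and using (1), we get
$$\liminf_{n\to\infty}\frac{\dim B_n}{n^\delta}\ge\frac{\dim B_m}{(m+q)^\delta}.\tag{8}$$
Letting $m\to\infty$ shows that
$$\dim B_n/n^\delta\to\ell:=\mathrm{vol}(L)/\delta!>0.\tag{9}$$

Put $g_n(\tau)=n^{-\delta}\dim\mathcal F^{n\tau}B_n$ and $g=\liminf_n g_n$. The function $g$ is nonincreasing, takes values in $[0,\ell]$, and vanishes for large $\tau$. Choose $C'\ge0$ such that $\lambda(s)-f(\deg s)\ge-C'$ for all $s\in G$.

Apply Lemma 9 to $V=\mathcal F^{m\tau}B_m$, with $m\ge n_0$. By hypothesis, each product spanning $W$ satisfies $\lambda\ge k(m\tau-f(m))-C'p$. Letting $n\to\infty$ and using (1), we obtain
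$$g(\tau')\ge\frac{\dim\mathcal F^{m\tau}B_m}{(m+q)^\delta}\qquad\text{whenever}\quad\tau'<\frac{m\tau-f(m)-C'q}{m+q}.\tag{10}$$

If $\tau'<\tau$, the condition in (10) holds for all large $m$. Hence $g(\tau')\ge\limsup_m g_m(\tau)$. Letting $\tau'\uparrow\tau$ shows that $g_n(\tau)\to g(\tau)$ at every continuity point of $g$.

Next fix $m$, and take $\tau$ so negative that $\mathcal F^{m\tau}B_m=B_m$. Then (10) gives $g(-\infty)\ge\dim B_m/(m+q)^\delta$. Letting $m\to\infty$ gives $g(-\infty)=\ell$.

Thus $g/\ell$ decreases from $1$ to $0$, and $\nu_n([\tau,\infty))\to g(\tau)/\ell$ at all its continuity points. This is weak convergence to a probability measure. ∎

## 6. Complement: truncated polygons

Let $\nu$ be a probability measure with support bounded above, and let $a\in\mathbb R$. Its polygon truncated at $a$ is
$$P^{(a)}_\nu(x)=\int_0^x\max\big(a,\ \sup\{\tau:\nu([\tau,\infty))>y\}\big)\,dy\qquad(0\le x\le1).$$
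Computing the area between two graphs in two ways gives
$$\sup_{[0,1]}\big|P^{(a)}_\nu-P^{(a)}_{\nu'}\big|\le\int_a^\infty\big|\nu([\tau,\infty))-\nu'([\tau,\infty))\big|\,d\tau.\tag{11}$$
In Theorem 2 the supports are uniformly bounded above. So the truncated polygons converge uniformly for every $a$, by dominated convergence.

For Harder–Narasimhan polygons, Chen checks the hypothesis of Theorem 2 by the slope estimates of [C2]. These can be avoided.

**Corollary 10.** *In Theorem 1(b), suppose $L$ is big. Let $\nu_n$ be the empirical distribution of the $\rho_n=\dim_KB_n$ successive slopes of $\overline E_n$, divided by $n$. Then $\nu_n$ converges weakly to a probability measure, and all its truncated polygons converge uniformly.*

*Proof.* By the definition of the Harder–Narasimhan polygon,
$$\Phi_n(a):=\int_a^\infty\nu_n([\tau,\infty))\,d\tau=\frac1{n\rho_n}\max_{M\subset E_n}\big(\widehat{\deg}\,\overline M-na\operatorname{rk}_{\mathcal O_K}M\big).$$
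The maximum is the positive degree of $\overline E_n$ after its norms are multiplied by $e^{na/[K:\mathbb Q]}$. Apply Theorem 1(b) with the metrics of $\overline{\mathcal L}$ multiplied by $e^{a/[K:\mathbb Q]}$. It shows that $\Phi_n(a)$ has a limit $\Phi(a)$, and Lemma 5 shows that $\Phi(a)=0$ for large $a$. The $\Phi_n$ are convex with slopes in $[-1,0]$. Hence $\nu_n([a,\infty))\to-\Phi'(a)$ wherever the derivative exists.

It remains to show that no mass escapes to $-\infty$. Fix $m$ and a basis of $B_m$ contained in $E_m$. Lemma 9 yields $k^\delta\rho_m$ products in $E_n$ that are independent over $K$ and have norm at most $e^{O_m(n)}$. By Hadamard's inequality, the submodule they generate has degree at least $-c_mnk^\delta\rho_m$, for some constant $c_m$. Therefore
$$\Phi(a)\ge\frac{\rho_m}{\ell(m+q)^\delta}\,(-a-c_m)\qquad\text{for all }a.$$
The fraction tends to $1$ as $m\to\infty$, by (9). By convexity, $-\Phi'(a)\to1$ as $a\to-\infty$. This proves weak convergence to a probability measure.

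Finally, the tail functions converge almost everywhere, and their integrals $\Phi_n(a)$ converge to the integral $\Phi(a)$ of the limit. By Scheffé's lemma they converge in $L^1([a,\infty))$. Now apply (11). ∎

## References

[BC] S. Boucksom and H. Chen, *Okounkov bodies of filtered linear series*, Compos. Math. 147 (2011); arXiv:0911.2923.

[BG] E. Bombieri and W. Gubler, *Heights in Diophantine Geometry*, Cambridge University Press, 2006.

[C1] H. Chen, *Positive degree and arithmetic bigness*, arXiv preprint, March 2008.

[C2] H. Chen, *Convergence des polygones de Harder–Narasimhan*, Mém. Soc. Math. Fr. 120 (2010).

[GS] H. Gillet and C. Soulé, *On the number of lattice points in convex symmetric bodies and their duals*, Israel J. Math. 74 (1991).

[H] M. Hajli, *Arithmetic theta invariants and arithmetic equilibrium measures*, arXiv:2608.25450.

[KK] K. Kaveh and A. Khovanskii, *Newton–Okounkov bodies, semigroups of integral points, graded algebras and intersection theory*, Ann. of Math. 176 (2012).

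[LM] R. Lazarsfeld and M. Mustață, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[M] A. Moriwaki, *Continuity of volumes on arithmetic varieties*, J. Algebraic Geom. 18 (2009).

[O] A. Okounkov, *Brunn–Minkowski inequality for multiplicities*, Invent. Math. 125 (1996).

[Y] X. Yuan, *On volumes of arithmetic line bundles*, Compos. Math. 145 (2009); arXiv:0811.0226.

[YZ] X. Yuan and T. Zhang, *Effective bounds of linear series on algebraic varieties and arithmetic varieties*, arXiv:1401.5772.
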